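\documentclass[12pt]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\kb}{\overline{k}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}

\title[Embedding problems for automorphism groups]{An elementary solution to embedding problems for automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Fehm, Legrand, and Paran proved that, for any field $k$, every finite embedding problem over $k(T)$ has a regular solution, provided that non-normal solution fields are allowed. Their proof rests on Pop's theorem on ample fields, on the theory of PAC fields, and on a regular form of Hilbert's irreducibility theorem. We give a short proof which uses none of these. The solution field is generated by the roots of one explicit polynomial and by one root of a trinomial, and the construction is the same for all fields $k$.
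\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The inverse Galois problem asks for a Galois extension of $\Qq$ with a prescribed finite group. It has two classical refinements. In an {\em embedding problem}, the extension must contain a given field, on which the group must act in a given way. In a {\em regular} problem, one works over a rational function field and no new constants may appear. D\`ebes and Deschamps \cite[\S2.2]{DD97} combined the two as follows:

\begin{conjecture} \label{conj:DD}
For a field $k$ and a finite Galois extension $L/k(T)$, every split epimorphism $\alpha$ from a finite group $G$ onto $\Gal(L/k(T))$ can be identified with the restriction map $\Gal(E/k(T)) \rightarrow \Gal(L/k(T))$, for some finite Galois extension $E/k(T)$ such that $L \subseteq E$ and $E \cap \kb = L \cap \kb$.
\end{conjecture}

\noindent
This is known for ample fields $k$ (see \cite{Pop96, HJ98}) and, to our knowledge, open in general.

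Much more can be proved if Galois groups are replaced by automorphism groups of arbitrary finite separable extensions. Every finite group is such an automorphism group over $\Qq$ (E.~Fried and Koll\'ar \cite{FK78}, M.~Fried \cite{Fri80}, Geyer \cite{Gey83}), over global fields (Takahashi \cite{Tak80}), over Hilbertian fields (Legrand and Paran \cite{LP18}), and regularly over $k(T)$ (Deschamps and Legrand \cite{DL21}). Fehm, Legrand, and Paran \cite[Theorem 4.1 and Corollary 4.2]{FLP19} then obtained the analogue of Conjecture \ref{conj:DD}, even without assuming that $L/k(T)$ is normal or that $\alpha$ splits:

\begin{theorem} \label{thm:intro}
Let $k$ be any field, $L/k(T)$ a finite separable extension, and $\alpha$ an epimorphism from a finite group $G$ onto $\Aut(L/k(T))$. Then $L$ has a finite separable extension $E$ with $E \cap \kb = L \cap \kb$, for which there is an isomorphism $\beta : \Aut(E/k(T)) \rightarrow G$ such that $\sigma|_L = \alpha(\beta(\sigma))$ for all $\sigma \in \Aut(E/k(T))$.
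\end{theorem}

\begin{corollary} \label{coro:intro}
Let $k$ be a Hilbertian field, $L/k$ a finite separable extension, and $\alpha$ an epimorphism from a finite group $G$ onto $\Aut(L/k)$. Then $L$ has a finite separable extension $F$, for which there is an isomorphism $\beta : \Aut(F/k) \rightarrow G$ such that $\sigma|_L = \alpha(\beta(\sigma))$ for all $\sigma \in \Aut(F/k)$.
\end{corollary}

The only earlier proof of Theorem \ref{thm:intro} we are aware of is that of \cite{FLP19}. It first produces a Galois solution after base change to a PAC field, by means of projectivity and of Pop's theorem \cite[Main Theorem A]{Pop96}, which depends on patching. It then descends to a finitely generated field, removes the unwanted automorphisms with a cubic in a new indeterminate, and specializes the auxiliary indeterminates without creating constants. This last step calls for different irreducibility theorems for finite and for infinite $k$.

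The proof given here takes place among algebraic extensions of $k(T)$, and needs only Galois theory and basic facts about discrete valuations. It has two steps.
\begin{enumerate}
\item We write down an $S_p$-extension $M/k(T)$ which is linearly disjoint from $L\kb$. The group $G$ acts faithfully on the field $N = L \otimes_{k(T)} M$, through $\alpha$ on the first factor and through an embedding $G \rightarrow S_p$ on the second.
\item We adjoin to $N$ a root of $X^q - X^{q-1} - c$, for a suitable $c \in N^G$ and a large prime $q$. The totally ramified places are exactly the poles of $c$, and this leaves room for no automorphisms other than those in $G$.
\end{enumerate}
The second step works whatever the fixed field $N^G$ is, which is why the diagonal action can replace Pop's theorem. Neither step introduces an indeterminate, so there is nothing to specialize.

Several ingredients come from earlier work. The plan of embedding $G$ in a symmetric group and then discarding automorphisms by a further extension goes back to \cite{Fri80}; see also \cite{LP18, DL21, Leg21}. For $q=3$, the substitution $X \mapsto -1/X$ turns our trinomial into the cubic of \cite[Proposition 2.3]{LP18}, also used in \cite{FLP19}, with $1/c$ as parameter. For the realization of groups over $\Qq$, Hilbert's irreducibility theorem was already avoided in \cite{Gey83}. Controlling automorphisms through ramification is a standard method for constructing curves with a prescribed automorphism group; see \cite{MV83, Sti84} and, over arbitrary fields, the work of Bragg \cite{Bra23}, where covers of prime degree with unequal ramification indices also occur.

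The two steps are carried out in \S\ref{sec:two}. In \S\ref{sec:proof}, we combine them to get Theorem \ref{thm:main}, in which $\alpha$ need not be surjective, and we deduce Corollary \ref{coro:intro}.

\section{Terminology and notation} \label{sec:basics}

From now on, $k$ is an arbitrary field and $K = k(T)$. We fix an algebraic closure $\overline{K}$ of $K$ and let $\kb$ be the algebraic closure of $k$ in $\overline{K}$. Let $N/K$ be a finite separable extension. The standard facts recalled below can be found in, e.g., \cite[Chapters 2 and 3]{FJ08}.

\subsection{Places} \label{ssec:places}

A {\it place} of $N$ is a valuation $w$ of $N$ which is trivial on $k$ and has value group $\mathbb{Z}$. It is a {\it zero} of $x \in N^\times$ if $w(x)>0$, and a {\it pole} if $w(x)<0$. Each $x \in N^\times$ has finitely many zeros and poles. It has none if $x \in \kb$, and at least one of each kind otherwise.

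We extend each place $w$ in some way to a $\Qq$-valued valuation of $\overline{K}$, still denoted by $w$. This extension is trivial on $\kb$. When $w$ is understood, $x \equiv x'$ means $w(x-x')>0$.

\subsection{Ramification} \label{ssec:ram}

Let $E/N$ be a separable extension of finite degree $n$. The ramification indices $e_i$ and residue degrees $f_i$ of the extensions to $E$ of a place $w$ of $N$ satisfy $\sum_i e_i f_i = n$. If $E/N$ is Galois, each $e_i$ divides $n$.

The place $w$ is {\it totally ramified} in $E$ if some $e_i$ equals $n$. It then has only one extension to $E$, of residue degree 1. In this case, for every $N$-embedding $\tau : E \rightarrow \overline{K}$, one has
\begin{equation} \label{eq:conj}
\tau(x) \equiv x \quad \text{for all } x \in E \text{ with } w(x) \geq 0.
\end{equation}
Indeed, $x \equiv r$ for some $r \in N$, and $\tau(x) \equiv r$ because $w \circ \tau$ and $w$ agree on $E$.

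\section{Two general results about automorphism groups} \label{sec:two}

This section contains the two steps of the construction, Propositions \ref{prop:lift} and \ref{prop:cut}. They are independent of each other.

\subsection{Making an action faithful} \label{ssec:lift}

\begin{proposition} \label{prop:lift}
Let $L/K$ be a finite separable extension, $G$ a finite group, and $\alpha : G \rightarrow \Aut(L/K)$ a homomorphism. There are a finite separable extension $N/L$ with $N \cap \kb = L \cap \kb$ and an embedding $\rho : G \rightarrow \Aut(N/K)$ such that $\rho(\gamma)|_L = \alpha(\gamma)$ for all $\gamma \in G$.
\end{proposition}

We need a polynomial with symmetric Galois group. Following the classical recipe, we produce a $p$-cycle at one place and a transposition at another.

\begin{lemma} \label{lem:Sp}
For every odd prime $p > [L:K]$ other than the characteristic of $k$, some separable polynomial $f \in K[X]$ of degree $p$ has Galois group $S_p$ over $L\kb$.
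\end{lemma}

\begin{proof}
Let $h \in k[T][X]$ be the minimal polynomial of a primitive element of $L/K$ which is integral over $k[T]$, and set
$$g = X(X-T)(X-T^2) \cdots (X-T^{p-2}).$$
The discriminants of $g$ and $h$ are non-zero elements of $k[T]$, and the separable closure of $k$ is infinite. Hence there is $t \neq 0$, separable algebraic over $k$, such that $g(t,X)$ and $h(t,X)$ are both separable. Let $\pi \in k[T]$ be the minimal polynomial of $t$ over $k$. Then $T\pi$ has simple zeros at $0$ and at $t$. Set
$$f = Xg + T\pi.$$

Firstly, $f$ is an Eisenstein polynomial at the prime $T$ of $\kb[T]$. It is thus irreducible over $\kb(T)$, and separable since $p \neq 0$ in $k$. As $[L\kb : \kb(T)] < p$, it remains irreducible over $L\kb$. So its Galois group over $L\kb$ contains a $p$-cycle.

Secondly, we work over $\Omega = \kb((T-t))$. By Hensel's lemma, $h$ splits in $\Omega$, so $L\kb$ embeds into $\Omega$ over $\kb(T)$. Moreover, $f(t,X) = Xg(t,X)$ has the double root $0$ and $p-2$ simple roots. Lifting the latter, we write $f$ over $\kb[[T-t]]$ as a product of $p-2$ monic linear factors and a monic quadratic factor which reduces to $X^2$. The constant term of this quadratic factor divides $T\pi$, so the factor is Eisenstein at $T-t$, hence irreducible. Therefore the Galois group of $f$ over $\Omega$, which is a subgroup of its Galois group over $L\kb$, contains a transposition.

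Since $p$ is prime, a $p$-cycle and a transposition generate $S_p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lift}]
Take $p \geq |G|$ and $f$ as in Lemma \ref{lem:Sp}. Let $M$ be the splitting field of $f$ over $K$ and $N = LM$. Then
$$p! = [N\kb : L\kb] \leq [N:L] \leq [M:K] \leq p!,$$
so equality holds throughout. The first equality gives $N \cap L\kb = L$, whence $N \cap \kb = L \cap \kb$. The second gives $N = L \otimes_K M$. The third gives $\Gal(M/K) \cong S_p$, so that there is an embedding $\iota : G \rightarrow \Gal(M/K)$. The homomorphism $\rho : \gamma \mapsto \alpha(\gamma) \otimes \iota(\gamma)$ induces $\alpha$ on $L$, and it is injective because $\iota$ is.
\end{proof}

\subsection{Removing the other automorphisms} \label{ssec:cut}

\begin{proposition} \label{prop:cut}
Let $N/K$ be a finite separable extension and $G$ a subgroup of $\Aut(N/K)$. There is a finite separable extension $E/N$ with $E \cap \kb = N \cap \kb$ such that every $K$-automorphism of $E$ preserves $N$, and restriction to $N$ is an isomorphism $\Aut(E/K) \rightarrow G$.
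\end{proposition}

We first find a function whose poles detect $G$, by a variant of Euclid's argument for the infinitude of primes.

\begin{lemma} \label{lem:c}
There is $c \in N^G \setminus \kb$ such that, for every $\sigma \in \Aut(N/K) \setminus G$, the functions $c$ and $\sigma(c)$ have no common pole.
\end{lemma}

\begin{proof}
Write $N^G = K(y)$ with $y \neq 0$. For $\sigma \in \Aut(N/K) \setminus G$, the function $\sigma(y)/y - 1$ is non-zero, as $\Aut(N/N^G) = G$. Let $S$ be a non-empty finite set of places of $N$ containing the zeros of all these functions. By weak approximation in $K$, some element of $K^\times$ vanishes at every place in $S$. A high power $a$ of it satisfies $w(ay) > 0$ for all $w \in S$. In particular $ay \notin \kb$, so
$$c = \frac{1}{1+ay}$$
lies in $N^G \setminus \kb$. Suppose $w$ is a common pole of $c$ and $\sigma(c)$, with $\sigma \notin G$. Then $ay \equiv -1 \equiv a\sigma(y)$, so $\sigma(y)/y \equiv 1$. Hence $w \in S$ and $ay \equiv 0$, a contradiction.
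\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cut}]
Let $c$ be as in Lemma \ref{lem:c}. It has a zero and a pole. Choose a prime $q$ such that
$$q > [N:K] \quad \text{and} \quad q > |w(c)| + 1 \ \text{ for every place } w \text{ of } N.$$
In particular, $q \geq 3$. Let $z \in \overline{K}$ be a root of
$$P = X^q - X^{q-1} - c,$$
and set $E = N(z)$. The verification has four parts.

Firstly, we show that $E/N$ is separable of degree $q$ and that
\begin{equation} \label{eq:poles}
\text{a place of $N$ is totally ramified in $E$ if and only if it is a pole of $c$.}
\end{equation}
If $w$ is a pole of $c$, the equation $z^{q-1}(z-1) = c$ forces $w(z) < 0$, and then $w(z) = w(c)/q$. As $q$ does not divide $w(c)$, the ramification index is at least $q$. Hence $[E:N] = q$ and $w$ is totally ramified. Thus $P$ is irreducible, and it is separable because $P' = qX^{q-1} - (q-1)X^{q-2}$ is non-zero in every characteristic. Conversely, suppose $w$ is totally ramified and $w(c) \geq 0$. Then $w(z) \geq 0$ and, by \eqref{eq:conj}, all roots of $P$ are congruent to $z$. So $P \equiv (X-z)^q$ coefficientwise. The coefficients of $X^{q-1}$ and of $X$ give $qz \equiv 1$ and $qz^{q-1} \equiv 0$, which cannot both hold.

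Secondly, $E \cap \kb = N \cap \kb$. Indeed, let $\lambda \in E \cap \kb$ and let $w$ be a pole of $c$. The conjugates of $\lambda$ over $N$ lie in $\kb$ and, by \eqref{eq:conj}, they are congruent to $\lambda$. Since $w$ is trivial on $\kb$, they are equal to $\lambda$. By separability, $\lambda \in N$.

Thirdly, $\Aut(E/N)$ is trivial. Let $w$ be a zero of $c$. The product of the roots of $P$ is $c$, so some root $z'$ satisfies $w(z') > 0$. Then $w(z') = w(c)/(q-1)$, which lies strictly between $0$ and $1$. Hence $w$ has an extension to $N(z') \cong E$ with ramification index $e > 1$. By \eqref{eq:poles}, one has $e < q$. So $e$ does not divide $q$, and $E/N$ is not Galois. The order of $\Aut(E/N)$ is thus a proper divisor of the prime $q$.

Finally, let $\sigma \in \Aut(E/K)$. The degree $[N\sigma(N) : N]$ divides $q$ and is at most $[N:K] < q$. Hence $\sigma(N) = N$. Let $w$ be a pole of $c$. As $w$ is totally ramified in $E$, so is the place $w \circ \sigma$ of $N$, and \eqref{eq:poles} gives $w(\sigma(c)) < 0$. By Lemma \ref{lem:c}, $\sigma|_N$ lies in $G$. Restriction is therefore a homomorphism $\Aut(E/K) \rightarrow G$, which is injective by the third part. It is surjective because each element of $G$ fixes the coefficients of $P$, and so extends to $E \cong N[X]/(P)$.
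\end{proof}

\section{Proof of Theorem \ref{thm:intro}} \label{sec:proof}

Theorem \ref{thm:intro} is the case of the next statement in which $\alpha$ is surjective.

\begin{theorem} \label{thm:main}
Let $L/K$ be a finite separable extension, $G$ a finite group, and $\alpha : G \rightarrow \Aut(L/K)$ a homomorphism. There are a finite separable extension $E/L$ with $E \cap \kb = L \cap \kb$ and an isomorphism $\beta : \Aut(E/K) \rightarrow G$ such that $\sigma|_L = \alpha(\beta(\sigma))$ for all $\sigma \in \Aut(E/K)$.
\end{theorem}

\begin{proof}
Let $N$ and $\rho$ be given by Proposition \ref{prop:lift}, and let $E$ be given by Proposition \ref{prop:cut} for the subgroup $\rho(G)$ of $\Aut(N/K)$. Then $E \cap \kb = N \cap \kb = L \cap \kb$, the map $\beta : \sigma \mapsto \rho^{-1}(\sigma|_N)$ is an isomorphism $\Aut(E/K) \rightarrow G$, and $\sigma|_L = \rho(\beta(\sigma))|_L = \alpha(\beta(\sigma))$.
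\end{proof}

For completeness, we include the specialization argument which yields the corollary. It is the usual one; compare \cite[Proposition 3.1(1)]{FLP19}.

\begin{proof}[Proof of Corollary \ref{coro:intro}]
Let $G$ act on $L(T)$ through $\alpha$, fixing $T$. Theorem \ref{thm:main} provides a finite separable extension $E/L(T)$ and an isomorphism $\beta_0 : \Aut(E/K) \rightarrow G$ with $\sigma|_L = \alpha(\beta_0(\sigma))$ for all $\sigma$. Let $\widehat{E}$ be the Galois closure of $E/K$, set $\Gamma = \Gal(\widehat{E}/K)$ and $H = \Gal(\widehat{E}/E)$, and let $B$ be the integral closure of $k[T]$ in $\widehat{E}$.

Take a primitive element of $\widehat{E}/K$ in $B$. Since $k$ is Hilbertian, its minimal polynomial stays irreducible and separable at some $T = t \in k$. If $\mathfrak{P}$ is a maximal ideal of $B$ containing $T-t$, then $\widehat{F} = B/\mathfrak{P}$ is separable of degree $|\Gamma|$ over $k$. So the decomposition group of $\mathfrak{P}$ is $\Gamma$, the extension $\widehat{F}/k$ is Galois, and reduction identifies $\Gamma$ with $\Gal(\widehat{F}/k)$. Reduction also embeds the field $\widehat{E} \cap \kb \subseteq B$, which contains $L$, into $\widehat{F}$, compatibly with the action of $\Gamma$. Hence $F = \widehat{F}^H$ contains $L$.

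By Galois theory, restriction identifies both $\Aut(E/K)$ and $\Aut(F/k)$ with the quotient by $H$ of the normalizer of $H$ in $\Gamma$. Corresponding automorphisms come from the same element of $\Gamma$, so they agree on $L$. Composing the resulting isomorphism $\Aut(F/k) \rightarrow \Aut(E/K)$ with $\beta_0$ gives the required $\beta$.
\end{proof}

\end{document}
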